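\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Minimal models and Bridgeland moduli spaces]
{Minimal models which are not Bridgeland moduli spaces of any class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

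\begin{abstract}
We construct a smooth projective threefold whose minimal model is not
a moduli space of semistable objects in its derived category, for any
numerical Bridgeland stability condition and any Chern character. This
answers a question of Toda in the negative. The proof classifies all
the components of Bridgeland moduli spaces which are birational to the
threefold, and then applies an obstruction in topological $K$-theory.
In each dimension at least four we give an example where no variety
produced by the minimal model program, from the first step on, is a
Bridgeland moduli space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety and let $\sigma$ be a
stability condition on $D^b(X)$ in the sense of Bridgeland~\cite{br}.
All our stability conditions are numerical and locally finite (the
latter follows from the support property). Given $v\in H^*(X,\QQ)$ and
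$\phi\in\mathbb R$, denote by
\[
 \cM_\sigma(v,\phi)
\]
the stack of $\sigma$-semistable objects of Chern character $v$ and
phase $\phi$. Suppose that it is an open substack of finite type of
Lieblich's stack of complexes without negative
self-extensions~\cite{lie}, and that it has a separated good moduli
space $M$ in the sense of~\cite{al}. We then call $M$ a
{\em Bridgeland moduli space on $X$}. By a {\em component} of $M$ we
mean an irreducible component with its reduced structure. For the
existence of stability conditions and of their moduli spaces
see~\cite{li,ahlh,lll}.

Given a minimal model program
\[
 X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_N,
\]
Toda asked in~\cite[Question~1.1]{to1} whether:
\begin{enumerate}
\item
each $X_i$ is a moduli space of Bridgeland semistable objects of
$D^b(X)$;
\item
the program is obtained by wall-crossing, as the stability condition
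varies.
\end{enumerate}
He proved that the answer is affirmative for surfaces~\cite{to2}. He
also described the target of any extremal contraction of a smooth
threefold as a moduli space of semistable objects for a conjectural
stability condition~\cite{to1}. Contractions onto singular surfaces are
studied in~\cite{tx,vi}. In particular, Vilches~\cite{vi} shows that a
limit of Arcara--Bertram stability conditions cannot contract a smooth
curve of positive genus; such contractions do not occur in the minimal
model program. The threefold case of the question is among the
motivations of the recent paper~\cite{lm}.

These results concern the class of a point, but the question does not
prescribe the class. To give a negative answer to (1) one has to
control every Chern character and every stability condition, in any
component of the stability manifold. Our main result does this in the
smallest possible dimension.

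\begin{introthm}
\label{thm:three}
There exist a smooth projective threefold $X$ of general type and a
singular terminal threefold $Y$ with the following properties.
\begin{enumerate}
\item
Every minimal model program of $X$ ends with $Y$.
\item
If $M'$ is a component of any Bridgeland moduli space on $X$, then no
birational map $Y\dashrightarrow M'$ is defined at a singular point
of $Y$.
\end{enumerate}
In particular $Y$ is isomorphic neither to a Bridgeland moduli space
on $X$ nor to the normalization of a component of one.
\end{introthm}

The proof has two parts. The first is topological. Near a point of a
good moduli space, the universal family acts as zero on the odd
$K$-theory of $X$, while the family of skyscraper sheaves acts by
restriction. The singular points of $Y$ are of type
$x^2=u_1^3+u_2^3+u_3^3$, and an odd class coming from an elliptic
curve restricts to a nonzero class on their links. The second part is
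the following classification, which takes care of all the classes $v$
at once.

\begin{introthm}
\label{thm:class}
Let $X$ be a smooth projective variety of general type and let
$f\colon X\to Y$ be a birational morphism onto a variety which is finite
over an abelian variety. Let $Y^\circ\subseteq Y$ be a dense open subset
over which $f$ is an isomorphism, and put $X^\circ:=f^{-1}(Y^\circ)$ and
$\Sigma:=X\setminus X^\circ$. Assume that:
\begin{enumerate}
\item
$\Sigma$ is the zero set of an ideal sheaf $I$ such that each of the
schemes $\Sigma_l:=V(I^l)$ can be defined over $\Qbar$;
\item
no variety defined over $\Qbar$ has a dominant rational map to $X$
over $\CC$.
\end{enumerate}
Let $\pi\colon\cM_\sigma(v,\phi)\to M$ be a Bridgeland moduli space on
$X$ and let $M'$ be a component of $M$ which is birational to $X$. Then
there are an integer $m$ and an object $F_0$ supported on $\Sigma$,
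possibly zero, such that
\[
 x\longmapsto \cO_x[m]\oplus F_0
\]
defines a morphism $s\colon X^\circ\to\cM_\sigma(v,\phi)$, and
$\pi\circ s$ maps $X^\circ$ birationally to $M'$.
\end{introthm}

Here ``finite over'' means that there is a finite morphism, not
necessarily surjective. From dimension four on, the same method shows
that already an extremal contraction of a smooth variety can fail to
give a moduli space.

\begin{introthm}
\label{thm:high}
For each $n\geq 4$ there exists a smooth projective variety $X$ of
dimension $n$ and of general type, with $K_X$ not nef, which has the
following property. In any minimal model program of $X$, no $X_i$ with
$i\geq 1$ is isomorphic to the normalization of a component of a
Bridgeland moduli space on $X$.
\end{introthm}

Section~\ref{sec:dec} contains the topological obstruction, which holds
for arbitrary good moduli spaces. Theorems~\ref{thm:three}
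and~\ref{thm:class} are proved in Section~\ref{sec:pf12}, and
Theorem~\ref{thm:high} in Section~\ref{sec:pf3}.

\section{Decomposable classes}
\label{sec:dec}

Let $X$ be a smooth projective variety and let $L$ be a compact
Hausdorff space. We write $K^0$ and $K^1$ for complex topological
$K$-theory. A class in $K^0(L\times X)$ is {\em decomposable} if it lies
in the image of the exterior product
\[
 K^0(L)\otimes K^0(X)\longrightarrow K^0(L\times X).
\]
This section is built around the next statement.

\begin{proposition}
\label{pro:dec}
Let $\cM$ be an algebraic stack of finite type over $\CC$ with affine
diagonal, let $\pi\colon\cM\to M$ be a good moduli space, and let
$\mathcal U$ be a perfect complex on $\cM\times X$. Let $Y$ be a
quasi-projective variety, $Y^\circ\subseteq Y$ an open subset and
$s\colon Y^\circ\to\cM$ a morphism such that $\pi\circ s$ extends to a
morphism $Y\to M$. Then each $y\in Y$ has a Euclidean neighborhood $N$
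such that, for any compact $L\subseteq N\cap Y^\circ$, the class of
$(s\times{\rm id})^*\mathcal U$ in $K^0(L\times X)$ is decomposable.
\end{proposition}

Before proving it, we explain how it will be used. Let $f\colon X\to Y$
be a birational morphism onto a projective variety which is an
isomorphism over the smooth locus $Y^\circ$. We regard $Y^\circ$ also as
an open subset of $X$, and denote by $\Delta^\circ\subseteq Y^\circ\times X$
the graph of the inclusion.

\begin{definition}
A point $y\in Y$ is {\em obstructed} if there is a class
$\alpha\in K^1(X)$ such that every Euclidean neighborhood of $y$
contains a compact set $L\subseteq Y^\circ$ with $\alpha|_L\neq 0$.
\end{definition}

\begin{example}
\label{ex:cd4}
Let $g:=u_1^3+u_2^3+u_3^3$ and let $V\subseteq\CC^4$ be the hypersurface
$x^2=g(u)$. Its only singular point is the origin $o$. The section
$u_3=0$ is a Du Val singularity of type $D_4$, so $o$ is an isolated
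compound Du Val point and hence is terminal~\cite[\S 5.3]{km}. Working
over $\Qbar$, choose a projective compactification $\overline V$ of $V$
which is smooth away from $o$, and a projective resolution
$\widetilde V\to\overline V$ which is an isomorphism away from $o$. For
$r>0$ let
\[
 L:=\{(x,u)\in V\, :\, |u|=r\}.
\]
We claim that $H^2(L,\ZZ)=0$ and that $o$ is obstructed. The homology of
such Brieskorn links is classical, but we need to follow one specific
class, so we give the computation. All cohomology in this example is
integral.

The projection $\rho\colon L\to S^5$ is a double cover branched along
$B:=S^5\cap\{g=0\}$. The manifold $B$ is a circle bundle with nonzero
Euler number over the plane cubic $C:=\{g=0\}$, so
$H^1(B)=H^1(C)=\ZZ^2$. By~\cite{mi}, the complement $S^5\setminus B$ is
the mapping torus of an automorphism $h$ of order three of the Milnor
fiber $\Phi$ of $g$, and $\Phi$ is simply connected. Its double cover
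$L\setminus B$ is the mapping torus of $h^2$. By the Wang sequence, the
second cohomology groups of these two spaces are the invariants of $h$
and of $h^2=h^{-1}$ in $H^2(\Phi)$. Hence
\[
 \rho^*\colon H^2(S^5\setminus B)\longrightarrow H^2(L\setminus B)
\]
is an isomorphism. Consider the Gysin sequence of $i\colon B\to L$:
\begin{multline*}
 H^1(L\setminus B)\to H^0(B)\to H^2(L)\to H^2(L\setminus B)\\
 \xrightarrow{\ {\rm res}_L\ }H^1(B)\xrightarrow{\ i_*\ }H^3(L).
\end{multline*}
In the analogous sequence for $S^5$ the map ${\rm res}_{S^5}$ is an
isomorphism. Near $B$ the map $\rho$ has the form $(b,x)\mapsto(b,x^2)$,
so ${\rm res}_L\circ\rho^*=2\,{\rm res}_{S^5}$. Thus ${\rm res}_L$ is
injective and
\begin{equation}
\label{eq:ker}
 \ker i_*=2H^1(B).
\end{equation}
The first map of the sequence is surjective, since it sends the class of
$x/|x|$ to a generator. It follows that $H^2(L)=0$.

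The divisor $T^\circ:=\{x=0\}$ of $V\setminus\{o\}$ is a $\CC^*$-bundle
over $C$ and meets $L$ transversally along $B$. Choose a smooth
projective compactification $T$ of $T^\circ$ on which the inclusion and
the projection extend to morphisms $j\colon T\to\widetilde V$ and
$p\colon T\to C$. As $T^\circ$ is closed in $V\setminus\{o\}$, we have
$j^{-1}(V\setminus\{o\})=T^\circ$. Let $a\colon C\to S^1$ represent a
primitive class $[a]\in H^1(C)$, let $\beta\in K^1(C)$ be the pullback of
a generator of $K^1(S^1)$, and set
\[
 \alpha:=j_!\,p^*\beta\in K^1(\widetilde V).
\]
By transversality $\alpha|_L=i_!(p^*\beta|_B)$. The function $x$
trivializes the normal bundle of $B$. Therefore $\alpha|_L$ is the
pullback of a generator of $K^1(S^3)$ by the composition
\[
 c\colon L\longrightarrow B_+\wedge S^2\longrightarrow S^1\wedge S^2=S^3
\]
of the Thom collapse with the map induced by $a$. In the same way, a
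generator of $H^3(S^3)$ pulls back to $i_*[a]$, which is nonzero
by~\eqref{eq:ker}. Now $K^1(L)=[L,{\rm U}]$, where ${\rm U}$ is the
infinite unitary group, and $K^1(S^3)$ is generated by the inclusion
$S^3={\rm SU}(2)\subseteq{\rm U}$, which is surjective on $H^3$. So the
map $L\to{\rm U}$ representing $\alpha|_L$ is nonzero on $H^3$, and
$\alpha|_L\neq 0$. Since $r$ can be taken arbitrarily small, $o$ is
obstructed.
\end{example}

\begin{corollary}
\label{cor:obs}
Let $\pi\colon\cM\to M$ and $\mathcal U$ be as in
Proposition~\ref{pro:dec}, and let $f\colon X\to Y$ be as above. Let
$s\colon Y^\circ\to\cM$ be a morphism such that
\[
 (s\times{\rm id})^*\mathcal U\simeq
 \cO_{\Delta^\circ}[m]\oplus(\cO_{Y^\circ}\boxtimes F_0)
\]
for some $m\in\ZZ$ and $F_0\in D^b(X)$. Then $\pi\circ s$ does not extend
to a morphism on a Zariski neighborhood of any obstructed point.
\end{corollary}

\begin{proof}
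Suppose that it extends near an obstructed point $y$, with class
$\alpha$. By Proposition~\ref{pro:dec} there is a compact
$L\subseteq Y^\circ$ such that $\alpha|_L\neq 0$ and the class of
$(s\times{\rm id})^*\mathcal U$ on $L\times X$ is decomposable. Then the
class $\delta$ of $\cO_{\Delta^\circ}$ is decomposable as well.

Let $p,q$ be the projections of $L\times X$, and for
$\kappa\in K^0(L\times X)$ put
\[
 \kappa(\alpha):=p_!(\kappa\cdot q^*\alpha)\in K^1(L).
\]
If $\kappa=p^*e\cdot q^*w$ with $e\in K^0(L)$ and $w\in K^0(X)$, then
$\kappa(\alpha)$ is the product of $e$ with the pushforward of
$w\cdot\alpha$ to $K^1({\rm point})=0$. Hence $\delta(\alpha)=0$. On the
other hand, $\delta$ is the restriction of the class of the structure
sheaf of the diagonal $\Delta\colon X\to X\times X$, which is
$\Delta_!1$ by~\cite{ah}. The projection formula and base change give
$\delta(\alpha)=\alpha|_L$, a contradiction.
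\end{proof}

The proof of Proposition~\ref{pro:dec} uses two lemmas, both variants of
standard facts from the theory of Kempf and Ness~\cite{kn,ne}. Let $G$
be a complex reductive group, not necessarily connected, with maximal
compact subgroup $G_c$. Let $W$ be a finite-dimensional representation
of $G$ with a $G_c$-invariant Hermitian norm.

\begin{lemma}
\label{lem:norm}
Let $h_1,\dots,h_k$ be homogeneous generators of $\CC[W]^G$, of positive
degrees $d_1,\dots,d_k$, and put $\nu(w):=\sum_i|h_i(w)|^{1/d_i}$. There
is a constant $c$ such that $\inf_{g\in G}\|gw\|\leq c\,\nu(w)$ for all
$w\in W$.
\end{lemma}

\begin{proof}
The set $W_{\min}$ of vectors $w$ with $\|gw\|\geq\|w\|$ for all $g$ is a
closed cone. If $\nu(w)=0$, then $0$ lies in the closure of $Gw$, because
invariants separate disjoint closed invariant subsets. So $\nu$ is
positive on the unit sphere of $W_{\min}$. By compactness and
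homogeneity, $\|w\|\leq c\,\nu(w)$ on $W_{\min}$ for some $c$. For
arbitrary $w$, a vector of least norm in the closure of $Gw$ belongs to
$W_{\min}$ and has the same invariants as $w$.
\end{proof}

\begin{lemma}
\label{lem:red}
Let $P\to L$ be a principal $G$-bundle over a compact Hausdorff space and
let $\mu\colon P\to W$ be continuous and equivariant. If each fiber of
$P$ contains a point where $\|\mu\|<\varepsilon$, then there is a
principal $G_c$-subbundle $Q\subseteq P$ on which $\|\mu\|<\varepsilon$.
\end{lemma}

\begin{proof}
Let $G$ act on the left, and let $\Omega\subseteq G_c\backslash P$ be the
open set where $\|\mu\|<\varepsilon$. We need a continuous section of
$\Omega\to L$, and by assumption local sections exist. By the Cartan
decomposition, two points in a fiber of $G_c\backslash P$ can be written
as $G_c\,p$ and $G_c\,e^\xi p$, where
$\xi\in\sqrt{-1}\,{\rm Lie}(G_c)$ is unique once $p$ is chosen. The
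segment
\[
 t\longmapsto G_c\,e^{t\xi}p,\qquad 0\leq t\leq 1,
\]
does not depend on the choice of $p$ and varies continuously with its
endpoints. Since $\xi$ acts on $W$ as a Hermitian operator, the function
$t\mapsto\|e^{t\xi}\mu(p)\|^2$ is convex. Thus a segment with endpoints
in $\Omega$ lies in $\Omega$.

Let $s_0,s_1$ be sections of $\Omega$ over open neighborhoods $U_0,U_1$
of compact sets $L_0,L_1$. Choose compact neighborhoods
$L_i'\subseteq U_i$ of $L_i$ and a continuous function
$t\colon L\to[0,1]$ equal to $0$ near $L_0'\setminus U_1$ and to $1$ near
$L_1'\setminus U_0$. Taking the point of parameter $t$ on the segment
from $s_0$ to $s_1$ glues the two sections to a section over
$L_0'\cup L_1'$. Finitely many such steps give a section over $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dec}]
Let $G$ be the stabilizer of the closed point of $\cM$ lying over the
image of $y$. It is reductive. By the local structure theorem for good
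moduli spaces~\cite[Thm.~4.12]{ahr}, there are an affine $G$-scheme $R$
of finite type, a fixed point $z_0\in R$ and an \'etale morphism
$R\git G\to M$ sending $z_0$ to the image of $y$, such that
\[
 [R/G]\simeq\cM\times_M(R\git G).
\]
Embed $R$ equivariantly as a closed subscheme of a representation $W$,
with $z_0=0$. The statement is local in the Euclidean topology, so after
replacing $Y$ by an affine \'etale neighborhood of $y$ we may assume that
$Y\to M$ lifts to a morphism $Y\to R\git G$ which sends $y$ to the image
of $0$. Then $s$ lifts to $[R/G]$. This lift consists of a principal
$G$-bundle $P\to Y^\circ$ and an equivariant morphism $\mu\colon P\to R$.

The stack $[R/G]\times X$ has the resolution property~\cite{th}, so the
pullback of $\mathcal U$ is represented by a bounded complex of
$G$-equivariant vector bundles $\mathcal V^k$ on $R\times X$. Their
restrictions to $\{0\}\times X$ split as
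\[
 \mathcal V^k|_{\{0\}\times X}=\bigoplus_\chi\chi\otimes V^k_\chi,
\]
where $\chi$ runs over finitely many irreducible representations of $G$
and the $V^k_\chi$ are vector bundles on $X$. Extend this identification
to a continuous homomorphism from the pullback of the right-hand side to
$\mathcal V^k$, and average it over $G_c$. As $X$ is compact, there is
$\varepsilon>0$ such that, for all $k$, we obtain a $G_c$-equivariant
isomorphism over $\{z\in R:\|z\|<\varepsilon\}\times X$.

Each function $h_i\circ\mu$ comes from a regular function on $Y$ which
vanishes at $y$. By Lemma~\ref{lem:norm} there is a neighborhood $N$ of
$y$ such that each fiber of $P$ over $N\cap Y^\circ$ contains a point
where $\|\mu\|<\varepsilon$. Let $L\subseteq N\cap Y^\circ$ be compact
and let $Q\subseteq P|_L$ be given by Lemma~\ref{lem:red}. The bundle
induced by $\mathcal V^k$ on $L\times X$ is the quotient by $G_c$ of the
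restriction of $(\mu\times{\rm id})^*\mathcal V^k$ to $Q\times X$. It is
therefore isomorphic to
\[
 \bigoplus_\chi\,(Q\times_{G_c}\chi)\boxtimes V^k_\chi .
\]
The alternating sum of the classes of these bundles is decomposable.
\end{proof}

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:class}}
\label{sec:pf12}

Let $f\colon X\to Y$ and $X^\circ$ be as in Theorem~\ref{thm:class}, and
fix a stability condition $\sigma$. The {\em stable factors} of an object
are the Jordan--H\"older factors of its Harder--Narasimhan factors. An
object is {\em polystable} if it is a direct sum of stable objects of the
same phase.

We will use the following theorem of Polishchuk~\cite[\S 3.5]{po}: a
numerical locally finite stability condition on a smooth projective
variety is invariant under tensor product by any $\xi\in\Pic^0(X)$. We
will also use repeatedly that $\Pic^0(X)$ is divisible, so that any
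homomorphism from it to a finite group is trivial. The next lemma adapts
an argument of Fu, Li and Zhao~\cite{flz}, who treat varieties with
finite Albanese morphism.

\begin{lemma}
\label{lem:inv}
The following hold.
\begin{enumerate}
\item
If $F\otimes\xi\simeq F$ for all $\xi\in\Pic^0(X)$, then each stable
factor of $F$ is supported on $\Sigma$ or is a shift of $\cO_x$ for some
$x\in X^\circ$.
\item
The sheaf $\cO_x$ is stable for every $x\in X^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Polishchuk's theorem, $\Pic^0(X)$ permutes the finitely many
isomorphism classes of stable factors of $F$, so it fixes each of them.
Let $G$ be one of these factors. Let $\nu\colon\Gamma\to X$ be the
normalization of an integral curve in the support of a cohomology sheaf
$\mathcal H$ of $G$. The quotient of $\nu^*\mathcal H$ by its torsion is
a vector bundle of rank $r>0$, invariant under tensor product by
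$\nu^*\xi$. Taking determinants shows that $\nu^*\xi^{r}$ is trivial for
all $\xi$. Hence $\nu^*$ vanishes on $\Pic^0(X)$, and any morphism from
$X$ to an abelian variety contracts the curve. Since $Y$ is finite over
an abelian variety, $f$ contracts every curve in the support of $G$. This
support is connected, because $G$ is indecomposable, so it lies in a
fiber of $f$.

If $G$ is not supported on $\Sigma$, its support is thus a single point
$x\in X^\circ$. Let $a\leq b$ be the lowest and highest degrees in which
$G$ has cohomology. There is a nonzero map
$\mathcal H^b(G)\to\cO_x\to\mathcal H^a(G)$, and it induces a nonzero
morphism $G\to G[a-b]$. A stable object has no negative self-extensions,
and its nonzero endomorphisms are invertible. So $a=b$ and
$\mathcal H^a(G)\simeq\cO_x$, which proves (1).

For (2), apply (1) to $F=\cO_x$. Some stable factor has $x$ in its
support, and that factor is a shift of $\cO_x$.
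\end{proof}

The following description of the points of a moduli space is standard.

\begin{lemma}
\label{lem:points}
Let $\pi\colon\cM\to M$ be a Bridgeland moduli space. Then $\pi$ induces
a bijection between the isomorphism classes of polystable objects of
$\cM$ and $M(\CC)$. Each object of $\cM$ has the same image as the direct
sum of its stable factors.
\end{lemma}

\begin{proof}
An extension degenerates to the split one. This gives the last statement
and shows that the closed points of $\cM$ are polystable. Each fiber of
$\pi$ contains a unique closed point, which lies in the closure of all
its points~\cite{al}. Let $F$ be polystable and let $F'$ be the closed
point in its closure. By semicontinuity,
$\dim\Hom(G,F)\leq\dim\Hom(G,F')$ for every stable $G$ of the given
phase, so $F$ is a direct summand of $F'$. The two objects have the same
central charge, hence $F\simeq F'$.
\end{proof}

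\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $\cM:=\cM_\sigma(v,\phi)$ and $n:=\dim X$. Let $M''\subseteq M'$ be
the nonempty open subset of $M$ obtained by removing all the other
components. Since $\cM$ is open in Lieblich's stack, for any perfect
complex on a product $S\times X$ the points of $S$ where the fiber
belongs to $\cM$ form an open subset, and this subset maps to $\cM$.

We first describe the objects over $M'$. The group $\Pic^0(X)$ acts on
$\cM$, hence on $M$, and it preserves each of the finitely many
components. The group of birational automorphisms of $M'$ is finite,
since $M'$ is birational to a variety of general type. As $M'$ is reduced
and separated, $\Pic^0(X)$ acts trivially on it. By
Lemma~\ref{lem:points}, a polystable object $F$ over $M'$ satisfies
$F\otimes\xi\simeq F$ for all $\xi$. By Lemma~\ref{lem:inv} it has the
form
\begin{equation}
\label{eq:form}
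 F=\cO_{x_1}[m_1]\oplus\cdots\oplus\cO_{x_k}[m_k]\oplus F_0,
\end{equation}
with $k\geq 0$, $x_i\in X^\circ$, and $F_0$ supported on $\Sigma$.

Next we show that $k\geq 1$ at some point of $M''$. Assume not. Then
every object of $\cM$ over $M''$ is supported on $\Sigma$, because its
stable factors are. Choose a smooth affine variety $S$ with a morphism to
$\pi^{-1}(M'')$ which dominates $M'$, and let
$\mathcal F\in D^b(S\times X)$ be the corresponding family. Its
cohomology is supported on $S\times\Sigma$. Hence, for some $l$, it is
the direct image of a bounded complex $\mathcal G$ of coherent sheaves on
$S\times\Sigma_l$ (see~\cite[Lem.~7.40]{ro}). By hypothesis (1) we can
write
\[
 S\times_\CC\Sigma_l=S\times_{\Qbar}\Sigma_l',
\]
where $\Sigma_l'$ is a model of $\Sigma_l$ over $\Qbar$. The coordinate
ring of $S$ is the union of its finitely generated $\Qbar$-subalgebras.
So there are an affine $\Qbar$-variety $S_0$ and a dominant morphism
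$S\to S_0$ of $\Qbar$-schemes such that $\mathcal G$ is the termwise
pullback of a bounded complex $\mathcal G_0$ of coherent sheaves on
$S_0\times_{\Qbar}\Sigma_l'$. After shrinking $S_0$ and $S$, we may
assume that $S_0$ is smooth and that the terms of $\mathcal G_0$ are flat
over $S_0$.

Let $S_1:=S_0\times_{\Qbar}\CC$, an irreducible complex variety. Base
change of $\mathcal G_0$ followed by direct image along
$\Sigma_l\subseteq X$ gives a perfect complex on $S_1\times X$. By
flatness, its derived pullback along $S\to S_1$ is $\mathcal F$. Thus an
open subset of $S_1$ containing the image of $S$ maps to $\cM$. The
closure of its image in $M$ is irreducible and contains $M'$, so it
equals $M'$. Therefore $S_1$ rationally dominates $M'$, and hence $X$.
This contradicts hypothesis (2).

Fix now an object~\eqref{eq:form} over $M''$ with $k\geq 1$. Letting
$x_1,\dots,x_k$ vary and keeping $F_0$ fixed, we get a morphism to $\cM$
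from an open neighborhood $U$ of $(x_1,\dots,x_k)$ in $(X^\circ)^k$. The
objects parametrized by $U$ are polystable by Lemma~\ref{lem:inv}(2), so
$U\to M$ has finite fibers by Lemma~\ref{lem:points}. Its image is
irreducible and meets $M''$, so it lies in $M'$. Hence $kn\leq\dim M'=n$,
and $k=1$. Put $m:=m_1$.

It remains to see that one can take $U=X^\circ$. For $e\in\ZZ$, let
$U_e\subseteq X^\circ$ be the set of points $x$ such that $\cO_x[m+2e]$
has phase $\phi$. This is the set where $\cO_x[m+2e]\oplus F_0$ belongs
to $\cM$, so it is open. The sheaves $\cO_x$ are stable and all have the
same central charge, so the $U_e$ form a partition of $X^\circ$. As
$X^\circ$ is connected and $U_0\neq\emptyset$, we get $U_0=X^\circ$.
Thus the family $\cO_{\Delta^\circ}[m]\oplus(\cO_{X^\circ}\boxtimes F_0)$
defines a morphism $s\colon X^\circ\to\cM$. The composition
$\pi\circ s\colon X^\circ\to M'$ is injective and both sides have
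dimension $n$, so it is birational.
\end{proof}

\begin{corollary}
\label{cor:main}
In the situation of Theorem~\ref{thm:class}, assume that $Y$ is terminal,
$K_Y$ is ample, $Y^\circ$ is the smooth locus, and every singular point
of $Y$ is obstructed. Then no birational map from $Y$ to a component of a
Bridgeland moduli space on $X$ is defined at a singular point of $Y$.
\end{corollary}

\begin{proof}
Suppose that $\psi\colon Y\dashrightarrow M'$ is birational and defined
at a singular point $y$. Let $s\colon Y^\circ\to\cM$ be given by
Theorem~\ref{thm:class}. The birational map
$\gamma:=\psi^{-1}\circ\pi\circ s$ is an automorphism of $Y$, because $Y$
is a canonical model. Hence $\pi\circ s=\psi\circ\gamma$ extends to a
neighborhood of the singular point $\gamma^{-1}(y)$. Lieblich's stack has
affine diagonal~\cite[Tag 0DPW]{st}, so Corollary~\ref{cor:obs} applies
to $\cM$ with its universal complex, and gives a contradiction.
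\end{proof}

To construct varieties satisfying these assumptions we use the following
covering argument.

\begin{lemma}
\label{lem:cover}
Let $\overline V$ be a projective variety of dimension $d$ whose only
singular point $o$ is a terminal hypersurface singularity. Let
$\widetilde V\to\overline V$ be a projective resolution which is an
isomorphism away from $o$. Assume that these data are defined over
$\Qbar$ and that $o$ is obstructed. Then there is a finite surjective
morphism $Y\to\overline V$, \'etale over $o$, such that
\[
 f\colon X:=\widetilde V\times_{\overline V}Y\longrightarrow Y
\]
satisfies all the assumptions of Corollary~\ref{cor:main}.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve with transcendental $j$-invariant and let
$A:=E^d$. Choose finite morphisms $p\colon\overline V\to\PP^d$ and
$q\colon A\to\PP^d$ such that $K_{\overline V}+(d+1)H$ is ample, where
$H:=p^*\cO(1)$. Compose $q$ with a general automorphism of $\PP^d$ and
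set
\[
 Y:=\overline V\times_{\PP^d}A .
\]
Both projections of $Y$ are finite and surjective. The morphism
$Y\to\overline V$ is flat, and it is \'etale over $o$ since $p(o)$ is not
a branch point of $q$. By Kleiman's transversality theorem $Y$ is smooth
over $\overline V\setminus\{o\}$, and by the Fulton--Hansen
theorem~\cite{fh} it is connected. So $Y$ is a normal Gorenstein terminal
variety, whose singular points are the points over $o$. Likewise $X$ is a
smooth projective variety, and $f$ is an isomorphism over the smooth
locus of $Y$.

The normal bundle of $Y$ in $\overline V\times A$ is the pullback of the
tangent bundle of $\PP^d$. By adjunction $K_Y$ is the pullback of
$K_{\overline V}+(d+1)H$. Thus $K_Y$ is ample and $X$ is of general type.
The map $Y\to\overline V$ is a local homeomorphism at each singular
point, so pulling back the class in $K^1(\widetilde V)$ shows that all
these points are obstructed.

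Let $\mathfrak m$ be the ideal of $o$ and put $I:=\mathfrak m\cO_X$. A
finite \'etale cover of $V(\mathfrak m^l)$ is trivial. Hence $V(I^l)$ is
a disjoint union of copies of $V(\mathfrak m^l\cO_{\widetilde V})$, which
is defined over $\Qbar$. This is hypothesis (1) of
Theorem~\ref{thm:class}. If a variety defined over $\Qbar$ rationally
dominated $X$, then $E$ would be a quotient of the Albanese variety of a
smooth projective model of it. So $E$ would be isogenous to an elliptic
curve defined over $\Qbar$, and its $j$-invariant would be algebraic.
This proves hypothesis (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Lemma~\ref{lem:cover} to the threefold of Example~\ref{ex:cd4}, and
let $f\colon X\to Y$ be the result. Statement (2) is
Corollary~\ref{cor:main}.

For (1), we first check that $Y$ is factorial. A singular point $y$ has a
Stein neighborhood $N$ such that $N\setminus\{y\}$ is homotopy equivalent
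to the link $L$ of Example~\ref{ex:cd4}. The local ring at $y$ has depth
three, so $H^1(N\setminus\{y\},\cO)=0$. By the exponential sequence, the
analytic Picard group of $N\setminus\{y\}$ embeds in $H^2(L,\ZZ)=0$.
Hence every Weil divisor is Cartier at $y$.

Since $Y$ is terminal and $K_Y$ is ample, $Y$ is the canonical model of
$X$. The end product of any minimal model program of $X$ therefore has a
crepant birational morphism to $Y$. This morphism contracts no divisor,
because $Y$ is terminal, and then it is an isomorphism, because $Y$ is
factorial.
\end{proof}

\section{Higher dimension}
\label{sec:pf3}

In dimension four an obstructed point can be created by a single extremal
contraction of a smooth variety, and the obstruction is already visible
in rational cohomology.

\begin{example}
\label{ex:cubic}
Let $D\subseteq\PP^4$ be the Fermat cubic threefold, let
$\overline V\subseteq\PP^5$ be the cone over $D$ with vertex $o$, and let
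$\widetilde V\to\overline V$ be the blow-up of $o$. The variety
$\widetilde V$ is a $\PP^1$-bundle $p\colon\widetilde V\to D$. The
exceptional divisor is a copy of $D$ with normal bundle $\cO_D(-1)$ and
discrepancy one, so $o$ is terminal.

The intersection $L$ of the affine cone with a sphere centered at $o$ is
a circle bundle over $D$. Since $H^1(D,\QQ)=0$, the Gysin sequence shows
that $H^3(D,\QQ)\to H^3(L,\QQ)$ is injective. As $H^3(D,\QQ)\neq 0$,
there is a class $\beta\in K^1(D)$ whose Chern character has a nonzero
component in degree three. Then $p^*\beta$ restricts to a nonzero class
on $L$, whatever the radius of the sphere. Hence $o$ is obstructed.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Lemma~\ref{lem:cover} to Example~\ref{ex:cubic}. We get a morphism
of fourfolds $X'\to Y'$ which contracts disjoint copies $D_1,\dots,D_k$
of $D$ to the singular points $y_1,\dots,y_k$ of $Y'$. Let $\Gamma$ be a
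smooth curve of genus two defined over $\Qbar$, let $B:=\Gamma^{n-4}$,
and consider
\[
 f\colon X:=X'\times B\longrightarrow Y:=Y'\times B .
\]
The variety $Y$ is terminal, has ample canonical class, and is finite
over an abelian variety. Hypothesis (1) of Theorem~\ref{thm:class} holds
because $B$ is defined over $\Qbar$, and hypothesis (2) holds because $X$
dominates $X'$. Each singular point $(y_j,b)$ is obstructed, as one sees
by pulling back the class from $X'$ and using the sets $L\times\{b\}$. So
Corollary~\ref{cor:main} applies to $f$. A line in $D_j\times\{b\}$ has
canonical degree $-1$, so $K_X$ is not nef.

Let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be a minimal model
program. By the cone theorem, each extremal ray occurring in it is
spanned by a rational curve, and $Y$ contains no rational curves.
Inductively, all the steps take place over $Y$, and we have birational
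morphisms $X_i\to Y$. The first ray is spanned by a curve in some
$D_j\times\{b\}$. Since $D$ has Picard number one, this ray contains all
the curves of $D_j\times\{b'\}$, for all $b'\in B$. Thus the first step
is divisorial and contracts $D_j\times B$ onto $B$. The morphism
$X_1\to Y$ is then finite, hence an isomorphism, over a neighborhood of
$\{y_j\}\times B$. The later steps take place over $Y$, so they do not
change this open set.

It follows that for each $i\geq 1$ the birational map
$Y\dashrightarrow X_i$ is defined at the singular points $(y_j,b)$. If
$X_i$ were the normalization of a component $M'$ of a Bridgeland moduli
space on $X$, the composition $Y\dashrightarrow X_i\to M'$ would
contradict Corollary~\ref{cor:main}.
\end{proof}

\end{document}
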